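\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Cusp excursions in Weil--Petersson type metrics without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the bounds of Gadre--Matheus for the deepest cusp
excursion of a random geodesic in a Weil--Petersson type metric. Their proof
depends on the exponential mixing of the geodesic flow. Ours uses the Jacobi
equation and a count of intervals on a circle, and needs neither mixing nor
ergodicity. It determines the depth up to logarithmic factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a negatively curved surface with finitely many cusps, each resembling
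the tip of the surface of revolution of $y=x^r$ for some $r>2$. The cusps lie at
finite distance, and one may ask how close to them a random geodesic comes by
time $T$. For hyperbolic cusps, the corresponding question is answered by
Sullivan's logarithm law \cite{Sul}, which Hersonsky--Paulin \cite{HP} extended
to complete manifolds of pinched negative curvature.

In the present setting the metric is incomplete and its curvature is unbounded.
The geodesic flow is nevertheless ergodic, by Pollicott--Weiss \cite{PW}, and
exponentially mixing, by Burns--Masur--Matheus--Wilkinson \cite{BMMW}.
Gadre--Matheus \cite{GM} turned exponential mixing into an effective ergodic
theorem and deduced bounds for the deepest excursion. The general hitting time
theorems of Galatolo \cite{Gal} and Galatolo--Nisoli \cite{GN} give another route
from rapid mixing to such bounds, with no loss in the exponent. On either route
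most of the work lies in the mixing theorem. Its proof requires $C^{1+\alpha}$
invariant foliations, a Young tower, and the Dolgopyat-type estimates of
Ara\'ujo--Melbourne \cite{AM}. In this article, we show that none of this is
needed.

\subsection{Weil--Petersson type metrics}
Let $X$ be a closed, connected, oriented surface and let
$S=X\setminus\{p_1,\dots,p_k\}$. As in \cite{BMMW,GM}, a $C^5$ Riemannian metric
on $S$ with curvature $K<0$ is of \emph{Weil--Petersson type} if:
\begin{enumerate}
\item the metric completion of $S$ is $X$;
\item the universal cover $\widetilde S$ is geodesically convex, that is, any two
of its points are joined by a unique geodesic;
\item for each $j$ there is $r_j>2$ such that, near $p_j$,
\[
K=-\frac{r_j(r_j-1)}{\delta_j^2}+O(\delta_j^{-1}),\qquad
\|\nabla^mK\|=O(\delta_j^{-2-m})\quad(m=1,2,3),
\]
where $\delta_j$ is the distance to $p_j$.\footnote{The itemised definition in
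\cite{GM} reads $r_j>0$, but $r_j>2$ is the standing assumption of both \cite{GM}
and \cite{BMMW}.}
\end{enumerate}
We write $\phi_t$ for the geodesic flow and $\mu$ for the Liouville measure on
$T^1S$.

\begin{theorem}\label{t.main}
There is $c>1$, depending only on the metric, such that for $\mu$-almost every
$v\in T^1S$, all $j=1,\dots,k$ and all sufficiently large $T$ (depending on $v$),
\[
\frac1c\left(\frac{1}{T\log^2T}\right)^{1/r_j}
\leqslant\inf_{0\leqslant t\leqslant T}\delta_j(\phi_tv)
\leqslant c\left(\frac{\log^3T}{T}\right)^{1/r_j}.
\]
In particular, for every $\varepsilon>0$ and all $T>T(v,\varepsilon)$,
\[
\frac{1}{c\,T^{(1+\varepsilon)/r_j}}
\leqslant\inf_{0\leqslant t\leqslant T}\delta_j(\phi_tv)
\leqslant\frac{c}{T^{(1-\varepsilon)/2r_j}}.
\]
\end{theorem}

The second display is the main theorem of \cite{GM}.

\subsection{Holes in the circle of directions}
Consider the geodesics issuing from one point. Some of them run straight into a
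given cusp. Each of these is surrounded by an interval of directions that make a
deep excursion, and this interval is a hole in the set $E$ of directions that
make no deep excursion by time $T$. We show that every point of $E$ is near at
least a constant times $T$ holes, while the holes overlap very little. This
forces $E$ to be small.

Apart from textbook facts, we quote one result: the local formula
\eqref{e.hessian} for the Hessian of the distance to a cusp. The ingredients of
the argument have classical sources. Studying excursions through the intervals of
directions that cusps subtend is Sullivan's idea \cite{Sul}. Bounding distortion
by differentiating the Riccati equation goes back to Hopf \cite{Hopf}, and
related estimates for the present metrics appear in \cite{BMMW}. The
quasi-Clairaut relation, which we reprove, is due to \cite{BMMW}, and its use to
trade depth for angle follows \cite{GM}. The count of holes adapts the argument
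for the Marcinkiewicz integral \cite[Chapter I, \S2]{Ste}; compare the mean
porous sets of Koskela--Rohde \cite{KR}.

\subsection{Organisation of the paper}
Section \ref{s.distortion} contains the distortion estimate and Section
\ref{s.cusp} describes a single excursion. Theorem \ref{t.main} is proved in
Section \ref{s.excursions}.

We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ for $A\lesssim B\lesssim A$.
Implied constants depend only on the metric and, in statements involving a base
point $o$, on $o$. Geodesics have unit speed, a prime denotes differentiation
along a geodesic, and $U^\perp$ is the vector $U$ rotated by $\pi/2$.

\section{Distortion of polar co-ordinates}\label{s.distortion}

Put $\kappa=\sqrt{-K}$. Near $p_j$, hypothesis (3) gives
$\kappa\asymp\delta_j^{-1}$ and $\|\nabla\kappa\|\lesssim\delta_j^{-2}$. The rest
of $S$ is compact, so everywhere
\begin{equation}\label{e.kappa}
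\kappa\gtrsim1,\qquad\|\nabla\kappa\|\lesssim\kappa^2 .
\end{equation}

Fix $o\in\widetilde S$. A \emph{ray} is a maximal geodesic issuing from $o$; we
identify it with its initial direction $\theta\in\mathbb R/2\pi\mathbb Z$. The
map $\exp_o$, from its open star-shaped domain to $\widetilde S$, is a bijection
by hypothesis (2) and a local diffeomorphism since $K<0$. Thus polar co-ordinates
$(t,\theta)$ cover all of $\widetilde S\setminus\{o\}$. In these co-ordinates the
metric is $dt^2+J^2d\theta^2$, where
\[
J''=\kappa^2J,\qquad J(0,\theta)=0,\qquad J'(0,\theta)=1 .
\]
Both $J$ and $J'$ increase along rays, $J'\geqslant1$ and $J\geqslant t$. The
function $u=J'/J>0$ is the geodesic curvature of the circles about $o$, and it
satisfies the Riccati equation $u'=\kappa^2-u^2$. Fix $t_0>0$ such that all rays
are defined on $[0,t_0]$.

\begin{lemma}\label{l.distortion}
On $\{t\geqslant t_0\}$ we have $u\asymp\kappa$ and
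$\|\nabla\log J\|\lesssim\kappa$.
\end{lemma}

\begin{proof}
By \eqref{e.kappa}, the ratio $w=u/\kappa$ satisfies
\[
w'=\kappa\left(1-w^2-w\kappa'/\kappa^2\right)=\kappa\left(1-w^2+O(w)\right).
\]
So $w$ increases when it is below a fixed small constant and decreases when it is
above a fixed large one. As $w\asymp1$ on the compact circle $\{t=t_0\}$, we get
$w\asymp1$ for all $t\geqslant t_0$. Equivalently, $J'\asymp\kappa J$.

Differentiating the Riccati equation in $\theta$ gives
$(J^2\partial_\theta u)'=J^2\partial_\theta(\kappa^2)$. Since
$\|\partial_\theta\|=J$, the right-hand side is $O(\kappa^3J^3)=O\big((J')^3\big)$
by \eqref{e.kappa}. Integrating and using that $J'$ increases, we get
\[
J^2|\partial_\theta u|\lesssim1+\int_{t_0}^t(J')^3\lesssim(J')^2J .
\]
Hence $|\partial_\theta u|\lesssim(J')^2/J\asymp\kappa^2J=J''$. As
$\partial_\theta u=(\partial_\theta\log J)'$, a second integration gives
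\[
|\partial_\theta\log J|\lesssim1+J'\lesssim\kappa J .
\]
Thus both components $u$ and $J^{-1}\partial_\theta\log J$ of $\nabla\log J$ are
$O(\kappa)$.
\end{proof}

\section{Cusp geometry}\label{s.cusp}

We fix a cusp $p_j$ and write $\delta=\delta_j$, $r=r_j$. By
\cite[Proposition 2.1 and Corollary 2.2]{BMMW}, near the cusp the function
$\delta$ is $C^4$, the inward normal $N=-\nabla\delta$ has unit length, and for
every vector $U$
\begin{equation}\label{e.hessian}
\nabla_UN=-h\,\langle U,N^\perp\rangle N^\perp,
\qquad\text{where}\quad h=\frac r\delta+O(1).
\end{equation}
Choose $\delta_0>0$ so small that the neighbourhoods $\{\delta_i<2\delta_0\}$ of
the cusps are disjoint proper subsets of $S$, on each of which \eqref{e.hessian}
holds with $h\geqslant1/\delta_i$. Let $\Gamma$ be the compact curve
$\{\delta=\delta_0\}$, with arc length $s$ increasing in the direction $N^\perp$.

\subsection{Angle and depth}
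Along a geodesic near the cusp, let $\psi$ be the oriented angle from $N$ to the
velocity. An \emph{entry} is a time at which the geodesic is on $\Gamma$ with
$|\psi|\leqslant\pi/2$. It is an \emph{$\eta$-entry} if moreover
$|\psi|\leqslant\eta$. The stay in $\{\delta\leqslant\delta_0\}$ that begins at
an entry is an \emph{excursion}.

\begin{lemma}\label{l.cusp}
Every stay of a geodesic in $\{\delta\leqslant\delta_0\}$ lasts at most
$2\delta_0$, and distinct entries are at least $\delta_0$ apart. An excursion
with entry angle $\psi_0$ satisfies $\inf\delta\asymp|\psi_0|^{1/r}$.
\end{lemma}

\begin{proof}
On $\{\delta<2\delta_0\}$ we have $\delta'=-\cos\psi$ and, by \eqref{e.hessian},
$\psi'=h\sin\psi$. Therefore
\[
(\delta^2)''=2\cos^2\psi+2\delta h\sin^2\psi\geqslant2 .
\]
A function with second derivative at least $2$ cannot remain in $[0,\delta_0^2]$
for longer than $2\delta_0$. Also, a strictly convex function cannot twice take
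the value $\delta_0^2$ with non-positive derivative. So the geodesic leaves
$\{\delta<2\delta_0\}$ between two entries, which takes time at least $\delta_0$.

Next,
\[
(\delta^r\sin\psi)'=(h-r/\delta)\cos\psi\cdot\delta^r\sin\psi
=O(1)\,\delta^r\sin\psi ,
\]
so $\delta^r\sin\psi$ changes by a bounded factor during a stay. This is the
quasi-Clairaut relation. If $\psi_0=0$, the geodesic runs straight into the cusp.
Otherwise $\delta$ stays away from $0$ and attains a minimum, where
$|\sin\psi|=1$. At that moment $\delta^r\asymp|\sin\psi_0|\asymp|\psi_0|$.
\end{proof}

\subsection{Flux through $\Gamma$}
A vector with an $\eta$-entry in $[0,T]$ has the form $\phi_{-t}\xi$, where
$0\leqslant t\leqslant T$ and $\xi$ is based on $\Gamma$ with
$|\psi|\leqslant\eta$. The Liouville form is flow invariant, so in the
co-ordinates $(s,\psi,t)$ it is a constant multiple of
$\cos\psi\,ds\,d\psi\,dt$. Hence
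\begin{equation}\label{e.flux}
\mu\{v: v\text{ has an $\eta$-entry in }[0,T]\}\lesssim\eta T .
\end{equation}
A geodesic that is not defined for all positive times tends to some cusp. By the
quasi-Clairaut relation, either it has a $0$-entry at that cusp or its initial
vector is $N$. So \eqref{e.flux} also shows that almost every geodesic is defined
for all $t\geqslant0$.

\section{Excursions}\label{s.excursions}

\subsection{Directions that lead into the cusp}
We return to polar co-ordinates about $o$. Let
$\widetilde\Gamma\subset\widetilde S$ be the full preimage of $\Gamma$. At a
point of $\widetilde\Gamma\setminus\{o\}$, let $\psi$ be the angle from $N$ to
the velocity $\nabla t$ of the ray through that point. A point
$z\in\widetilde\Gamma$ with $\psi=0$ is called a \emph{foot}.

Move along $\widetilde\Gamma$ with velocity $N^\perp$, whose component along
$(\nabla t)^\perp$ is $\cos\psi$. Relative to parallel transport, $\nabla t$
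turns at the rate $u\cos\psi$, while $N$ turns at the rate $-h$ by
\eqref{e.hessian}. Thus
\begin{equation}\label{e.slide}
\frac{d\psi}{ds}=h+u\cos\psi,\qquad\frac{d\theta}{ds}=\frac{\cos\psi}{J}.
\end{equation}
In particular, $d\psi/ds\geqslant1/\delta_0$ wherever $|\psi|\leqslant\pi/2$.
From any such point, sliding along $\widetilde\Gamma$ so as to decrease $|\psi|$
leads to a foot within length $\pi\delta_0/2$.

For a foot $z$ with $t(z)\geqslant t_0+\delta_0$, let $\alpha_z$ be the arc of
$\widetilde\Gamma$ through $z$ on which $\psi$ increases from $-1$ to $1$. It
extends at most $\delta_0$ to either side of $z$. The arcs of distinct feet are
disjoint, since sliding from a point of $\alpha_z$ leads to $z$.

\begin{lemma}\label{l.hole}
There is $a\in(0,t_0]$ such that the following holds for every foot $z$ with
$t(z)\geqslant t_0+\delta_0$. On $\alpha_z$ we have $J\asymp J(z)$, and for
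$0<\eta\leqslant1$ every ray $\theta$ with
$|\theta-\theta(z)|\leqslant2a\eta/J(z)$ has an $\eta$-entry at a point of
$\alpha_z$.
\end{lemma}

\begin{proof}
Since $\kappa$ is bounded on $\Gamma$, Lemma \ref{l.distortion} gives
$J\asymp J(z)$ and $u\lesssim1$ on $\alpha_z$. By \eqref{e.slide},
$d\theta/d\psi\asymp1/J(z)$ on $\alpha_z$. Now let $\psi$ run from $0$ to
$\pm\eta$.
\end{proof}

The next lemma plays the role of Dirichlet's approximation theorem, with the
directions of the feet in place of the rationals.

\begin{lemma}\label{l.dirichlet}
There is $C\geqslant t_0+\delta_0$ such that for every $x\in\widetilde S$ with
$t(x)\geqslant C$ there is a foot $z$ with
\[
|t(x)-t(z)|\leqslant C\qquad\text{and}\qquad
|\theta(x)-\theta(z)|\leqslant C/J(z).
\]
\end{lemma}

\begin{proof}
We go from $x$ to a foot in four moves, some of which may be trivial.
\begin{enumerate}
\item Go back along the ray until we are over the compact set
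$S_0=\bigcap_i\{\delta_i\geqslant\delta_0\}$. By Lemma \ref{l.cusp}, which holds
at every cusp, this takes length at most $2\delta_0$.
\item Go to $\widetilde\Gamma$ along a path of bounded length lying over a fixed
compact subset of $S$. This is possible because $S_0$ is compact and $S$ is
connected.
\item If the ray through the new point has $|\psi|>\pi/2$ there, it is finishing
an excursion. In that case go back along it, by at most $2\delta_0$, to the
entry.
\item Now $|\psi|\leqslant\pi/2$. Slide along $\widetilde\Gamma$ to a foot $z$.
\end{enumerate}
The total length is bounded. So $|t(x)-t(z)|\lesssim1$, and we remain in
$\{t\geqslant t_0\}$ if $C$ is large. Each move, say from $x_{i-1}$ to $x_i$,
satisfies
\[
J(x_i)\lesssim J(x_{i-1})\qquad\text{and}\qquad
|\theta(x_{i-1})-\theta(x_i)|\lesssim1/J(x_i).
\]
Indeed, in moves (1) and (3), $\theta$ is constant and $J$ decreases. In moves
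(2) and (4), $\kappa$ is bounded, so $J=1/\|\nabla\theta\|$ varies by a bounded
factor by Lemma \ref{l.distortion}. It follows that $1/J(x_i)\lesssim1/J(z)$ for
each $i$, and adding the four changes in $\theta$ proves the lemma.
\end{proof}

\subsection{Typical geodesics go deep}
We write $|\cdot|$ for Lebesgue measure on the circle of directions at $o$.

\begin{proposition}\label{p.count}
Let $0<\eta\leqslant1/2$ and $T>0$. Let $E$ be the set of rays that are defined
on $[0,T]$ and have no $\eta$-entry in $[0,T]$. Then
\[
|E|\lesssim\frac{\log(1/\eta)}{\eta T}.
\]
\end{proposition}

\begin{proof}
We may assume that $E\neq\emptyset$ and $T\geqslant6C$. Put
$D(\theta)=\operatorname{dist}(\theta,E)$, and let $Z$ be the countable set of
feet $z$ with
\[
C\leqslant t(z)\leqslant T-C\qquad\text{and}\qquad D(\theta(z))\leqslant C/J(z).
\]
We estimate $\sum_{z\in Z}1/J(z)$ from both sides.

Given $\theta\in E$, apply Lemma \ref{l.dirichlet} at the points $(3Cn,\theta)$,
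for the integers $1\leqslant n\leqslant T/(3C)-1$. This produces $\gtrsim T$
distinct feet $z\in Z$ with $|\theta-\theta(z)|\leqslant C/J(z)$. Integrating
over $\theta\in E$, we get
\begin{equation}\label{e.below}
T\,|E|\lesssim\sum_{z\in Z}\frac1{J(z)} .
\end{equation}

For $z\in Z$, let $I_z$ be the interval of radius $a\eta/J(z)\leqslant 1$ about
$\theta(z)$. By Lemma \ref{l.hole}, every ray in the concentric interval of twice
this radius has an $\eta$-entry by time $t(z)+\delta_0\leqslant T$, and so is not
in $E$. Therefore
\begin{equation}\label{e.scale}
\frac{a\eta}{J(z)}\leqslant D(\theta)\leqslant\frac{C+a}{J(z)}
\qquad\text{for all }\theta\in I_z .
\end{equation}
Now fix any direction $\theta$. For each $z\in Z$ with $\theta\in I_z$, the ray
$\theta$ has an entry on $\alpha_z$, and distinct feet give distinct entries. At
such an entry $J\asymp J(z)$, so \eqref{e.scale} gives
\[
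\eta/D(\theta)\lesssim J\lesssim1/D(\theta).
\]
Along the ray, $(\log J)'=u\gtrsim1$ by Lemma \ref{l.distortion} and
\eqref{e.kappa}. Hence all these entries lie in one time interval of length
$O(\log(1/\eta))$. They are at least $\delta_0$ apart, so $\theta$ belongs to
$O(\log(1/\eta))$ of the intervals $I_z$. Integrating over the circle, we get
\begin{equation}\label{e.above}
\sum_{z\in Z}\frac{2a\eta}{J(z)}=\sum_{z\in Z}|I_z|\lesssim\log(1/\eta).
\end{equation}
The proposition follows from \eqref{e.below} and \eqref{e.above}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t.main}]
With $T=2^n$ and $\eta=n^32^{-n}$, for $n$ large, Proposition \ref{p.count} gives
$|E|\lesssim n^{-2}$. By the Borel--Cantelli lemma, almost every infinite ray
from $o$ has an $n^32^{-n}$-entry in $[0,2^n]$ for all large $n$. This holds for
every $o$, and $\mu$-almost every geodesic is infinite. So by Fubini's theorem,
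$\mu$-almost every $v$ has the same property.

For such a $v$ and large $T$, choose $n$ with
$2^n\leqslant T-2\delta_0<2^{n+1}$. By Lemma \ref{l.cusp}, the excursion that
follows the entry just found ends by time $T$ and reaches
\[
\delta\lesssim(n^32^{-n})^{1/r}\lesssim\left(\frac{\log^3T}{T}\right)^{1/r}.
\]
The constants here come from Lemma \ref{l.cusp}, so they do not depend on $o$.
\end{proof}

\subsection{Typical geodesics do not go too deep}
As in \cite{GM}, the other half of the theorem needs only the invariance of
$\mu$.

\begin{proof}[Proof of the lower bound in Theorem \ref{t.main}]
By \eqref{e.flux} and the Borel--Cantelli lemma, for $\mu$-almost every $v$ and
all large $n$ there is no $n^{-2}2^{-n}$-entry in $[0,2^n]$. For large $T$,
choose $n$ with $2^{n-1}<T\leqslant2^n$. By Lemma \ref{l.cusp}, throughout every
excursion that begins in $[0,T]$ we have
\[
\delta\gtrsim(n^{-2}2^{-n})^{1/r}\gtrsim\left(\frac1{T\log^2T}\right)^{1/r}.
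\]
At any other time in $[0,T]$, either $\delta>\delta_0$ or the geodesic is still
in an initial stay in $\{\delta\leqslant\delta_0\}$. At such times $\delta$ has a
positive lower bound depending only on $v$, so the same inequality holds once $T$
is large.
\end{proof}

There are only finitely many cusps, so this completes the proof of Theorem
\ref{t.main}.

\end{document}
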